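# The second term in Kleitman's theorem on union-free families

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the largest family of subsets of $[n]$ containing no two sets and their union has size $\left(1+\frac{2+o(1)}n\right)\binom n{\lfloor n/2\rfloor}$. Kleitman's upper bound from 1976 has relative error $O(n^{-1/2})$. We also find the order of the second term in the logarithm of the number of union-free families and of union-closed families. The proofs use a double count resembling the averaging method from the study of Frankl's conjecture.

## 1. Introduction

Throughout, $C=\binom n{\lfloor n/2\rfloor}$ and logarithms are to base 2. A family $F\subseteq2^{[n]}$ is *union-free* if no three distinct members satisfy $A\cup B=T$. Let $f(n)$ be the largest size of such a family. Let $f^*(n)\le f(n)$ be the largest size of a family in which no member is a union of two or more other members.

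Erdős asked for $f(n)$ and conjectured that it is $O(C)$; see [3] for the history. Kleitman proved this [9], and later [10] showed that
$$f(n)\le C+O(2^n/n)=(1+O(n^{-1/2}))\,C.$$
To our knowledge this has remained the best upper bound, also for $f^*$.

Lower bounds come from *fork-free* families, in which no member contains two others. Katona and Tarján [8] showed that their maximum size lies between $(1+\frac{1-o(1)}n)C$ and $(1+\frac2n)C$. The second term for this much smaller class is treated in the recent preprint [14]. We determine it for Erdős's problem.

**Theorem 1.** Both $f(n)$ and $f^*(n)$ equal $\left(1+\frac{2+o(1)}n\right)C$.

The new part is the upper bound. The lower bound is a version of the block construction in [14], which we prove for completeness.

Let $\mathrm{uf}(n)$ and $\mathrm{uc}(n)$ be the numbers of union-free and of union-closed families in $2^{[n]}$. Alekseev [1] proved $\log\mathrm{uc}(n)\sim C$. Balogh and Wagner [3] proved $\log\mathrm{uf}(n)\sim C$, confirming a conjecture from [6]. We find the order of the error in both results, though not its constant.

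**Theorem 2.** $\left(1+\frac{2-o(1)}n\right)C\le\log\mathrm{uc}(n)\le\log\mathrm{uf}(n)\le\left(1+O(\frac1n)\right)C$.

A union-closed family with average set size at least $n/2$ satisfies Frankl's conjecture. Bruhn and Schaudt [5], and then Balister and Bollobás [2], used averaging for randomly generated families. We treat the uniform distribution on all union-closed families.

**Theorem 3.** Almost all union-closed families in $2^{[n]}$ have average set size $\frac n2+\sqrt{n/(2\pi)}+O(1)$. The number with average set size below $n/2$ is $2^{\Theta(2^n/n)}$.

**Method.** We double count, and then weigh the sets on one side of the halfway size against those on the other. This resembles the averaging in [5]. For a family $U$ the relevant quantity is $\sum_{T\in U}(2|T|-n)$. It equals the number of upward cube edges entering $U$ minus the number leaving $U$. It is at most $\lceil n/2\rceil C$, with a loss for sets on the wrong side of the middle.

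We use this quantity as an upper bound. If $U$ is union-closed, each of its irreducible members $A$ receives at least $|A|-1$ entering edges. So the average set size bounds the number of irreducible members, provided that few edges leave $U$. For a general union-free family we replace $U$ by a real-valued function.

Karpas [7] also counted boundary edges of union-closed families. The disjoint intervals in Section 4 are inspired by Reimer [12]. Section 6 uses container ideas from [4, 11, 13].

**Notation.** We take $n$ large. Let $L_k$ be the family of $k$-subsets of $[n]$, let $N_k=|L_k|$, and let $j_k=|k-n/2|+1$. If $T=S+y$ with $y\notin S$, we write $S\lessdot T$, say that $T$ *covers* $S$, and call $(S,T)$ an *edge*. Level $k$ is *central* if $n/3\le k\le2n/3$. The other levels contain only $2^ne^{-\Omega(n)}$ sets. We write $a\lesssim b$ for $a=O(b)$, and $t_\pm=\max(\pm t,0)$.

## 2. Potentials and averaging

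Given a family $F$ and a function $g:2^{[n]}\to(-\infty,1]$, let $g^+$ equal $1$ on $F$ and $g$ elsewhere. Call $g$ a *potential* for $F$, with constant $\kappa$, if the following hold.

**(P1)** $g\le0$ on $F\cup\{\emptyset\}$.

**(P2)** For each $T$ there are weights $\iota_T(y)\ge0$, $y\in T$, of total at most $\kappa$, such that for every nonempty $Z\subseteq T$,
$$g^+(T\setminus Z)\le g(T)+4^{|Z|}\sum_{y\in Z}\iota_T(y).$$

Let $F$ be union-free, and let $\mu_q$ be the product measure on $2^{[n]}$ with density $q$. Define
$$I_T=\{R\subseteq[n]:\ T\setminus B\subseteq R\text{ for some }B\in F,\ B\subsetneq T\},\qquad h(T)=4\int_{1/4}^{1/2}\mu_q(I_T)\,dq.$$
Then $h^+$ is given by the same formula with $I_T^+$, in which $B=T$ is also allowed. Both $I_T$ and $I_T^+$ are up-sets.

**Lemma 4.**

(a) $h\le\frac12$ on $F\cup\{\emptyset\}$, and $h$ satisfies (P2) with $\kappa=1$. Hence $g_\theta=(h-\theta)/(1-\theta)$ is a potential for each $\theta\in[\frac12,1)$.

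(b) Suppose $T=P\cup P'$, where $1\le|T\setminus P|,|T\setminus P'|\le r$ and $h^+(P),h^+(P')>1-2^{-r-1}$. Then $T\notin F$.

*Proof.* (a) Clearly $h(\emptyset)=0$. If $T\in F$, then $I_T$ does not contain a set together with its complement. So $\mu_q(I_T)\le\mu_{1/2}(I_T)\le\frac12$ for $q\le\frac12$.

Let $\pi_q(y)$ be the probability that $y$ is pivotal for $I_T$, and put $\iota_T(y)=\int_{1/4}^{1/2}\pi_q(y)\,dq$. Russo's formula $\frac d{dq}\mu_q(I_T)=\sum_y\pi_q(y)$ shows that these weights sum to at most 1.

If $R\in I^+_{T\setminus Z}$, then $R\cup Z\in I_T$. Add the elements of $Z$ to a random $R$ one at a time. Adding $i$ elements amounts to conditioning on an event of probability $q^i$. Therefore
$$\mu_q(I^+_{T\setminus Z})\le\mu_q(I_T)+q^{1-|Z|}\sum_{y\in Z}\pi_q(y).$$
Integration gives (P2).

(b) We have $\mu_{1/2}(I_P^+)>1-2^{-r-1}$. Condition on avoiding $P\setminus P'$, which has at most $r$ elements. It follows that a uniformly random $R\subseteq P\cap P'$ lies in $I_P^+$ with probability more than $\frac12$. Likewise $(P\cap P')\setminus R$ lies in $I_{P'}^+$ with probability more than $\frac12$. When both happen, we obtain members $B\subseteq P$ and $B'\subseteq P'$ of $F$ with union $T$. ∎

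Now let $g$ be any potential for a family $F$. Define $\varphi(t)=0$ for $t\le0$ and $\varphi'(t)=ct^{12}(1-t)^2$ on $[0,1]$, where $c$ is chosen so that $\varphi(1)=1$. On $[0,1]$ we have $\varphi(t)=\Theta(t^{13})$ and $1-\varphi(t)=\Theta((1-t)^3)$. Put
$$v=\varphi(g),\qquad u=\varphi(g^+)=v+1_F,\qquad\beta(S)=\operatorname*{avg}_{T\gtrdot S}v(T)\quad(S\ne[n]).$$

Fix $\gamma>0$. A *surface* is any family $Q$ of sets $S\neq[n]$ with $v(S)=0$ and $\beta(S)\ge\gamma$. Implied constants may depend on $\kappa$ and $\gamma$. Given a surface $Q$, define
$$x_k=\sum_{S\in L_k}\operatorname*{avg}_{T\gtrdot S}(u(S)-v(T))_+,\qquad w_k=\sum_{S\in L_k\setminus Q}\operatorname*{avg}_{T\gtrdot S}(v(T)-v(S))_+.$$
Thus $x_k$ measures leaving edges, and $w_k$ measures entering edges that do not start in $Q$.

Let $m_k=\sum_{L_k}v$ for $k\le n/2$, and $m_k=\sum_{L_k}(1-v)$ for $k>n/2$. Put
$$X=\sum_k x_k,\qquad W=\sum_k w_k,\qquad\mathcal L=\sum_k j_km_k.$$
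By (P2), $\sum_{S\lessdot T}(u(S)-v(T))_+\lesssim1$ for every $T$. Hence
$$x_k\lesssim N_k/(k+1),\qquad X\lesssim2^n/n.\tag{1}$$

Double counting gives our averaging identity:
$$\Phi:=\sum_{S\ne[n]}(\beta(S)-v(S))=v([n])+\sum_Tv(T)\,\frac{2|T|-n-1}{n-|T|+1}.\tag{2}$$
The first expression shows that
$$\sum_{S\in Q}\beta(S)+W\le\Phi+X.\tag{3}$$
The second expression is largest when $v$ is the indicator of $\{|T|>n/2\}$, and then $\Phi=C$. Its coefficient on level $k$ has absolute value at least $j_k/n$ whenever $j_k\ge4$. Therefore
$$\Phi\le C-\mathcal L/n+O(C/n).\tag{4}$$

## 3. Few edges leave

The bound (1) on $X$ leads to Kleitman's error term. The next lemma improves on it.

**Lemma 5.** For every $\varepsilon>0$,
$$\sum_kj_k^{0.05}x_k\le O_\varepsilon(C/n)+\varepsilon(\mathcal L/n+W).$$

*Proof.* Non-central levels are negligible, and (1) handles the levels with bounded $j_k$. It therefore suffices to prove, for central $k$ with $j=j_k$ large, that
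$$nx_k\lesssim j^{-1.2}C+j^{0.9}(m_{k+1}+m_{k+2}+m_{k+3})+j^{-0.4}n(w_{k+1}+w_{k+2}).\tag{5}$$
We estimate the sum of $(u(P)-v(S))_+$ over edges $(P,S)$ with $P\in L_k$.

Suppose $k>n/2$. For $S\in L_{k+1}$ put $s=\min(1,1-g(S))$. On $[g(S),1]$ we have $\varphi'\lesssim s^2$. By (P2), the edges ending at $S$ contribute
$$O(s^2)\lesssim j^{-1.2}+j^{0.6}s^3\lesssim j^{-1.2}+j^{0.6}(1-v(S)).$$
This gives (5).

Now suppose $k<n/2$. Put $\delta=j^{-0.1}$ and $\Delta=j^{0.9}$, and write $a=g^+(P)$. Call $(P,S)$ *steep* if $a>2\delta$ and $g(S)<a-\delta$. Any other edge has $a\le g(S)_++2\delta$, so $\varphi'\lesssim\delta^{12}+v(S)/\delta$ on $[g(S),a]$. By (P2), these edges contribute $O(\delta^{12}C+m_{k+1}/\delta)$, which is within (5).

For $P$ with $a>2\delta$, call a set $Z\subseteq[n]\setminus P$ of size 1, 2 or 3 a *face* of $P$ if
$$g(P\cup Z')<a-\delta/|Z'|\quad\text{for all nonempty }Z'\subseteq Z.$$
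Let $d(P)$ be the number of singleton faces. The steep edges contribute at most $\sum_Pu(P)d(P)$. We need two facts.

(i) *A set $T\in L_{k+i}$ has $O(\delta^{-i})$ representations $P\cup Z$ with $Z$ a face of $P$.* Indeed, by (P2) some $y\in Z$ has $\iota_T(y)\gtrsim\delta$. There are $O(1/\delta)$ such elements of $T$. Remove $y$ and repeat.

(ii) *Let $Z$ be a minimal non-face of size 2 or 3, let $T=P\cup Z$, and let $z\in Z$. Then $v(T)-v(T-z)\gtrsim\delta^3u(P)$.* Indeed, $g(T-z)<a-\delta/(|Z|-1)$ and $g(T)\ge a-\delta/|Z|$. The interval between these two bounds has length at least $\delta/6$ and lies in $[a/2,1-\delta/3]$. On it, $\varphi'\gtrsim a^{12}\delta^2$.

Define three counts:

- $c_1(P)$ is the number of faces of size 3.
- $c_2(P)$ is the number of faces $Z$ of size at most 2 with $P\cup Z\in Q$.
- $c_3(P)$ is the number of minimal non-faces $Z$ of size 2 or 3 with $(P\cup Z)-z\notin Q$ for some $z\in Z$.

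Every triple of singleton faces contains a set of one of these kinds. So $\binom d3\le c_1+d^2c_2+dc_3$, where $d=d(P)$. Treating $d\le\Delta$ separately, we get
$$u(P)d(P)\lesssim\Delta u(P)+c_1(P)/\Delta^2+c_2(P)+u(P)c_3(P)/\Delta.$$

For $i\le k+2$ we have $\gamma|Q\cap L_i|\le\sum_{L_i}\beta\le m_{i+1}$. Together with (i) and (ii), this gives
$$\sum_Pu(P)\le m_{k+1}+x_k,\qquad\sum_Pc_1(P)\lesssim\delta^{-3}C,$$
$$\sum_Pc_2(P)\lesssim\delta^{-2}(m_{k+2}+m_{k+3}),\qquad\sum_Pu(P)c_3(P)\lesssim\delta^{-5}n(w_{k+1}+w_{k+2}).$$
The term $\Delta x_k=o(nx_k)$ is absorbed into the left side, and (5) follows. ∎

**Corollary 6.** If $F$ has a potential, then $|F|\le C+O(C/n)$. If also $|F|\ge C$, then for the surface $Q=\{S\in F\setminus\{[n]\}:\beta(S)\ge\frac12\}$ we have
$$\mathcal L\lesssim C,\qquad W\lesssim C/n,\qquad\sum_kj_k^{0.05}x_k\lesssim C/n.$$

*Proof.* Each $S\in F\setminus\{[n]\}$ contributes $1-\beta(S)$ to $X$. By (3),
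$$|F|-1\le\sum_Q\beta+2X\le\Phi+3X-W.$$
Now (4) and Lemma 5 give $|F|+\frac12(\mathcal L/n+W)\le C+O(C/n)$. The last bound follows by applying Lemma 5 again. ∎

## 4. The upper bound in Theorem 1

Let $F$ be a largest union-free family, so $|F|\ge C$. Fix integers $r\ge3$ and $J\geq 1$. We use the potential $g_\theta$ with $\theta=1-2^{-r-1}$, and the surface from Corollary 6. Implied constants may depend on $r$ and $J$ unless stated otherwise.

The *window* consists of the sets whose size is within $J$ of $n/2$. The *wide window* consists of those within $J+r$.

Put $\ell=\lceil\log n\rceil$ and $\eta=\ell^{-1/4}$. The *ascent* from $T$ is a uniformly random chain $T=T_0\lessdot T_1\lessdot\dots\lessdot T_\ell$. We classify the sets $T$ in the wide window:

- $T$ is *high* if, with probability at least $0.9$, $h^+(T_i)\ge1-2\eta$ for all $0\le i\le\ell$.
- $T$ is *low* if $h^+(T)\le0.6$ and its ascent meets $F$ with probability at least $0.9$.
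- $T$ is *exceptional* otherwise.

High sets have $u=1-o(1)$ and low sets have $u=0$.

**Claim 1.** There are $o(C)$ exceptional sets.

*Proof.* Choose $T$ uniformly from one level of the wide window. By (P2),
$$\mathbb E\sum_{i<\ell}(h^+(T_i)-h(T_{i+1}))_+\lesssim\ell/n.$$
So for all but $o(C)$ sets $T$, with probability at least $0.9$ we have $h(T_i)\ge h^+(T)-\eta$ for all $1\le i\le\ell$. Such a set is high if $h^+(T)\ge1-\eta$. If instead $0.6<h^+(T)<1-\eta$, its ascent avoids $F$ with probability at least $0.9$, because $h\le\frac12$ on $F$.

On the other hand, telescoping and Corollary 6 give
$$\mathbb E\big[(1-v(T))1_{\text{ascent avoids }F}\big]\le\mathbb E[1-v(T_\ell)]+\sum_{i<\ell}\mathbb E\big[(v(T_{i+1})-v(T_i))_+1_{T_i\notin F}\big]\lesssim\frac{\mathcal L}{\ell C}+\frac WC\lesssim\frac1\ell.$$
If $h^+(T)<1-\eta$, then $1-v(T)\gtrsim\eta^3$. Since $\ell\eta^3\to\infty$, the ascent of all but $o(C)$ such sets meets $F$ with probability at least $0.9$. By the first paragraph, all but $o(C)$ of them are therefore low. ∎

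**Claim 2.** If $T$ is low or belongs to $F$, then $T$ is not the union of two high sets $P,P'$ with $1\le|T\setminus P|,|T\setminus P'|\le r$.

*Proof.* Suppose it is. Add the same random sequence of $\ell$ elements outside $T$ to each of $T,P,P'$. Up to total variation distance $o(1)$, this produces the ascent of each. So with positive probability some initial segment $Z$ satisfies $T\cup Z\in F$ and $h^+(P\cup Z),h^+(P'\cup Z)>\theta$. This contradicts Lemma 4(b). ∎

For $P$ in the window with $u(P)>0$, let $D(P)=\{a\notin P:P+a\text{ is low}\}$. Let $\mathcal P$ be the family of high sets in the window.

**Claim 3.** $\sum_P|D(P)|^2\lesssim C$, and $\sum_{P\notin\mathcal P}|D(P)|=o(C)$.

*Proof.* By (P2), a low set covers $O(1)$ sets with $u>0$. Thus $\sum|D(P)|\lesssim C$.

Take distinct $a,b\in D(P)$, and put $T=P+a+b$. If $h(T)\le0.7$, then one of $a,b$ has $\iota_T\gtrsim1$, and removing it leaves a low set. So each such $T$ arises $O(1)$ times.

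If $h(T)>0.7$, then the edge $(P+a,T)$ contributes $\Omega(1/n)$ to the quantity $W$ of the potential $g_{1/2}$. By Corollary 6 for that potential, there are $O(C)$ such edges. Each arises $O(1)$ times.

This proves the first assertion. The second follows from Claim 1 and Cauchy–Schwarz. ∎

We now use an exact form of averaging. Put $\omega(T)=2|T|+1-n$ and
$$\lambda(T)=(1-u(T))\,\omega(T)_++u(T)\,\omega(T)_-\ge0.$$
Double counting gives
$$\sum_{S\lessdot T}\frac{u(S)-v(T)}{|T|}=|F|-\sum_T\frac{u(T)\omega(T)}{|T|+1}.$$
Also $\sum_T\omega(T)_+/(|T|+1)=\sum_{k\ge n/2}(N_k-N_{k+1})=C$. Hence
$$|F|=C-\sum_T\frac{\lambda(T)}{|T|+1}+\sum_{S\lessdot T}\frac{u(S)-v(T)}{|T|}.\tag{6}$$

**The positive terms.** By Corollary 6, the edges with $S$ outside the window contribute at most $O_r(J^{-0.05}C/n)+o(C/n)$ to (6). Here the implied constant does not depend on $J$.

Let $F_1$ consist of the members of $F$ that cover a set with $u>0$. By Lemma 4(b), each of them covers exactly one such set. We claim that
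$$\sum_{S\lessdot T,\ S\text{ in the window}}(u(S)-v(T))_+\le|F_1|+\sum_{P\in\mathcal P}|D(P)|+o(C).\tag{7}$$
The sets $T\in F$ give the first term. The low sets give the second, up to $o(C)$, by Claim 3. Each exceptional $T$ contributes $O(1)$. Each high $T\notin F$ contributes $o(1)$, by (P2) and because $\varphi'=o(1)$ on $[g(T),1]$. This proves (7).

Let $P\in\mathcal P$ and $Z\subseteq D(P)$ with $|Z|\le r$. Call $Z$ *clear* if $P\cup Z'$ is low for every nonempty $Z'\subseteq Z$. Call $Z$ an *obstacle* if it is not clear but all its proper subsets are. Obstacles have at least two elements.

**Claim 4.** A set $T$ that is low or belongs to $F$ has at most one representation $P\cup Z$ in which $P\in\mathcal P$ and $Z$ is a nonempty clear set or an obstacle.

*Proof.* In such a representation, every set strictly between $P$ and $T$ is low. So if $P'\ne P$ gives another representation, neither of $P,P'$ contains the other. Then $P\cup P'$ is low or equals $T$, contradicting Claim 2. ∎

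**Counting obstacles.** Let $Z$ be an obstacle of $P$, and put $T=P\cup Z$. This set is not low. There are three cases.

1. *$T\in F$.* For $y\in Z$, the set $T-y$ is low. For $y\in P$, Lemma 4(b) applied to $T=(T-y)\cup P$ gives $u(T-y)=0$. Thus $T\notin F_1$. By Claim 4 there are at most $|F|-|F_1|$ such pairs $(P,Z)$.

2. *$T\notin F$ and $v(T)<\frac12$.* Then $T$ is exceptional. By (P2) some $y\in Z$ has $\iota_T(y)\gtrsim1$, and $T-y$ determines $P$ by Claim 4. So there are $o(C)$ such pairs.

3. *$v(T)\ge\frac12$.* The edges $(T-y,T)$ with $y\in Z$ satisfy $u(T-y)-v(T)\le-\frac12$. There are at least two of them, and each determines $(P,Z)$ by Claim 4. So the number of such pairs is at most $E:=\sum(u(S)-v(T))_-$, where the sum is over the edges in the wide window.

Delete from $D(P)$ one element of each obstacle. Call the remaining set $Z_P$, and put $z_P=|Z_P|$. Every subset of $Z_P$ of size at most $r$ is clear, and
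$$|F_1|+\sum_{\mathcal P}|D(P)|\le|F|+E+\sum_{\mathcal P}z_P+o(C).\tag{8}$$

**Bounding $z_P$.** By Claim 4, the families $\{P\cup Z:Z\subseteq Z_P,\ |Z|\le r\}$ are pairwise disjoint for $P\in\mathcal P$. Let $\lambda_P$ be the sum of $\lambda$ over the family of $P$. We have $\lambda_P\ge(1-o(1))z_P$ in each of the following cases.

- If $z_P\le r$, then $\omega(P)_-+\omega(P\cup Z_P)_+\ge2z_P$.
- If $z_P>r$ and $\omega(P)>-2r$, then the $\binom{z_P}r\ge z_P$ sets $P\cup Z$ with $|Z|=r$ all have $\lambda\ge1$.
- If $z_P\le\omega(P)_-$, then the term $\lambda(P)$ suffices.

Every remaining $P$ has $z_P>s\ge2r$, where $s=-\omega(P)$. For a fixed $s$, disjointness gives $\sum\binom{z_P}3\le C$, so these sets have $\sum z_P=O(C/s^2)$. Summing over $s\ge 2r$ yields
$$\sum_{\mathcal P}z_P\le(1+o(1))\sum_{\mathcal P}\lambda_P+O(C/r),\tag{9}$$
with an absolute constant in the last term.

In the wide window, all denominators in (6) are $(1+o(1))n/2$. The sum in (7) is $O(C)$, so these $o(1)$ errors cost $o(C/n)$. When we insert (7), (8) and (9) into (6), the terms $E$ and $\sum\lambda_P$ cancel against negative terms of (6). We obtain
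$$|F|\le C+\frac2n|F|+\frac Cn\Big(O(1/r)+O_r(J^{-0.05})+o(1)\Big).$$
Let $n\to\infty$, then $J\to\infty$, then $r\to\infty$. This proves the upper bound. ∎

## 5. The lower bound in Theorem 1

Fix a large integer $s$. For each $b\in\{s,s^2,\dots,s^{s^2}\}$, take $\lfloor2^b/(s(b+1))\rfloor$ blocks of size $b$. The blocks are pairwise disjoint subsets of $[n]$, ordered by nondecreasing size.

A block is *thin* for $T$ if it contains at most one element of $T$. Say that $T$ has *type 0* if its first thin block exists and is disjoint from $T$. Otherwise $T$ has *type 1*. A set of type 1 covers exactly one set of type 0 if it has a thin block, and none otherwise.

Put $k=\lceil n/2\rceil$. Let $F_0$ consist of the $k$-sets of type 1 and the $(k-1)$-sets of type 0. No member of $F_0$ contains two others. If $p_i$ is the proportion of sets of type 0 in $L_i$, then
$$|F_0|\ge C\left(1+p_{k-1}-p_k-\tfrac2np_{k-1}\right).$$

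As $n\to\infty$, a random set from either level becomes uniformly distributed on the union of the blocks. In this limit the expected number of thin blocks of each size lies between $1/(2s)$ and $1/s$. A thin block of size $b$ is missed by the set with probability $1/(b+1)$. Hence a thin block exists with probability at least $1-e^{-s/2}$, and type 0 has probability at most $1/s$.

Take a uniformly random edge $(S,T)$ between the two levels. The types of $S$ and $T$ are $0$ and $1$ respectively with probability $\frac2n(1-O(1/s)-o(1))$.

The types are $1$ and $0$ respectively only if the added element lies in the first thin block of $S$ and $S$ misses its second thin block. Let these blocks have sizes $b_1\le b_2$. This event has probability at most $\frac2n(\mathbb E[b_1/b_2]+o(1))$, where the ratio is taken to be 0 if there is no second thin block. We have $b_1=b_2$ with probability at most $1/s$, and otherwise $b_1/b_2\le1/s$.

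Thus $p_{k-1}-p_k\ge\frac2n(1-O(1/s)-o(1))$. Since $s$ is arbitrary, $f^*(n)\ge(1+\frac{2-o(1)}n)C$. This completes the proof of Theorem 1. ∎

## 6. Counting by averaging

Consider a class of families, each equipped with a potential. Assume that the constant $\kappa$ is common to the class and that the following also hold.

**(P3)** The values of $g$ on $L_k$ are determined by the members of $F$ of size less than $k$.

**(P4)** If $T$ covers $s\ge2$ members of $F$, then $g(T)\ge\max\{\frac15,\,1-2(\frac34)^s\}$.

The union-free families with the potential $g_{1/2}$ form such a class. For (P4), note that $\mu_q(I_T)\ge1-(1-q)^s$, which gives both $h(T)\ge29/48$ and $h(T)\ge1-(3/4)^s$.

**Proposition 7.** For any such class there are numbers $c(F)$ with $\sum_F2^{-c(F)}\le1$ and
$$c(F)\le\Phi+O(2^n/n),\qquad c(F)\le C-\frac{\mathcal L}{2n}+O(C/n).$$

*Proof.* We describe $F$ to a decoder by a sequence of messages. Each message has a probability distribution determined by the earlier messages, and it *costs* minus the logarithm of its probability. If $F$ can be recovered from the messages, then the total costs $c(F)$ satisfy $\sum2^{-c(F)}\le1$.

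We send the levels in increasing order. Non-central levels are sent at one bit per set. Fix a central level $k$, and put $D=n-k$. By (P3), the decoder knows $v$ on $L_k$.

**Lists.** A list is a collection of sets from $L_k\cup L_{k+1}$ with integer labels in $[-n^3,n^3]$. Use the distribution that includes each labelled set independently with probability $n^{-7}$. A list of $s$ items then costs $O(s\log n+N_kn^{-4})$. We send $O(1)$ lists per level.

**Sampling.** Let $\xi:L_{k+1}\to[-1,1]$ have support of size $s$. Suppose we are given known test families $A\subseteq L_{k+1}$, indexed by $L_k$ or $L_{k+1}$, each of size at most $a\le n^2$. Suppose $n^{-1/2}\le\varepsilon\le1$, $\rho\le1$ and $\rho\varepsilon^2a\ge n^{0.05}$. Then at most $\rho s+N_kn^{-4}$ listed items determine every sum $\sum_A\xi$ to within $\varepsilon a$.

To see this, list each point of the support independently with probability $\rho$, with its value rounded to a multiple of $1/n$. By Bernstein's inequality, the rescaled sample sum fails a given test with probability $e^{-\Omega(n^{0.05})}$. List the failed tests separately, with their rounded true sums. Some outcome has at most the expected number of items.

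We will construct a family $K=K_k\subseteq L_k$. The numbers $w_k$ refer to the surface $Q=\bigcup_k K_k$, with $\gamma=\varphi(1/5)/16$.

**Step 1: locate the surface.** For $T\in L_{k+1}$ put $v^*(T)=\operatorname{avg}_{S\lessdot T}\beta(S)$, and let $\Xi=\sum_{L_{k+1}}|v-v^*|$. Up to $O(1/n)$, $v^*(T)$ is the average of $v$ over the $\Theta(n^2)$ sets obtained from $T$ by exchanging one element. Sampling with $\rho=n^{-1.9}$ therefore gives the decoder a function $\hat v$ with values in $[0,1]$ and $|\hat v-v^*|\le\gamma/6$.

The function $\xi=(v-\hat v)1_{|v-\hat v|>\gamma/3}$ has support of size $O(\Xi)$. Sampling it with $\rho=n^{-0.9}$ determines every $\beta(S)$, $S\in L_k$, to within $\gamma/2$. The decoder thus obtains $K^0\subseteq L_k$ with
$$\{v=0,\ \beta\ge2\gamma\}\subseteq K^0\subseteq\{v=0,\ \beta\ge\gamma\}.$$
The cost is $O((n^{-1.9}N_k+n^{-0.9}\Xi)\log n)$.

**Step 2: clean it.** Put $\psi=n^{0.1}$, and start with $K=K^0$. Suppose some $T\in L_{k+1}$ covers at least $\psi$ members of $K$ but at most $\sqrt\psi$ members of $F$. List $T$ and these members of $F$, and delete from $K$ all sets covered by $T$. Repeat as long as possible.

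The decoder learns $K$ and $F\cap(K^0\setminus K)$. Each deleted set contributes at least $\gamma$ to $w_k$. So $O(w_k/\sqrt\psi)$ items are listed, at a cost of $o(w_k)+O(N_kn^{-4})$.

Call $T\in L_{k+1}$ *heavy* if it covers at least $\psi$ members of the final $K$, and *light* otherwise. By (P4), heavy sets have $v\ge1-n^{-10}$.

We can now bound $\Xi$. For any numbers $c_S$,
$$\Xi\lesssim\sum_{S\in L_k}\operatorname*{avg}_{T\gtrdot S}|v(T)-\beta(S)|\le2\sum_{S\in L_k}\operatorname*{avg}_{T\gtrdot S}|v(T)-c_S|.$$
Take $c_S=1$ on $K$ and $c_S=v(S)$ elsewhere. This gives $\Xi\lesssim w_k+x_k+\psi N_k/n$. So Steps 1 and 2 together cost $o(w_k)+O(n^{-1.7}N_k)$.

**Step 3: send $F\cap K$.** For heavy $T$ put $\tilde v(T)=1$. For light $T$ let $\tilde v(T)$ be the average of $v(S)$ over the sets $S\lessdot T$ outside $K$. The decoder knows $\tilde v$. Each of these averages has at least $n/4$ terms, so
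$$\sum_{T\text{ light}}|\tilde v(T)-v(T)|\lesssim w_k+x_k,\qquad\tilde v(T)\le v(T)+O(1/n)\ \text{ for all }T.\tag{10}$$

For $S\in K$ put $b(S)=\max\{\gamma,\operatorname{avg}_{T\gtrdot S}\tilde v(T)\}$. By (10),
$$\sum_K|b-\beta|\lesssim\frac\psi n(w_k+x_k)+n^{-10}N_k.$$
Use the distribution that omits each $S\in K$ independently with probability $2^{-b(S)}$. A non-member of $F$ costs $b(S)$. A member costs $-\log(1-2^{-b(S)})\le b(S)+O(1-b(S))$. Since $\sum_{F\cap K}(1-\beta)\le x_k$, this step costs at most
$$\sum_K\beta+o(w_k)+O(x_k+n^{-10}N_k).$$

**Step 4: send $F'=(F\cap L_k)\setminus K^0$.** Put $t=|F'|$ and $M=2N_{k+1}/D$. Let $G=\{T\in L_{k+1}:\tilde v(T)\le8\gamma\}$, which the decoder knows. Let $G'$ consist of the members of $G$ that cover at least two members of $F'$. By (P4) these have $v\ge16\gamma$, so (10) gives $|G'|\lesssim w_k+x_k$.

For $Y\subseteq F'$, let $\Pi(Y)$ consist of the sets in $G\setminus G'$ that cover a member of $Y$. Each $S\in F'$ has $\beta(S)<2\gamma$, so at least $D/2$ of the sets covering it have $v<4\gamma$. All of these lie in $\Pi(\{S\})$. The families $\Pi(\{S\})$ are pairwise disjoint. Consequently $t\le M$. Also $t\le2x_k$, since each $S\in F'$ contributes $1-\beta(S)$ to $x_k$.

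We claim that $F'$ can be sent at cost
$$O\big(t\log(2M/t)\big)+o(w_k+x_k)+O(N_kn^{-3}).\tag{11}$$
If $t\le Mn^{-0.1}$, simply list it. So assume $t>Mn^{-0.1}$.

Choose $Y\subseteq F'$ by keeping each member independently with probability $n^{-0.1}$. Call $S\in L_k\setminus F'$ *unlucky* if it is covered by at least $8n^{0.7}$ members of $\Pi(F')$ but by fewer than $4n^{0.6}$ members of $\Pi(Y)$. The members of $\Pi(F')$ covering $S$ belong to distinct families $\Pi(\{S'\})$. Hence, by Chernoff's bound, we can choose $Y$ so that $Y$ and the unlucky sets number at most $tn^{-0.1}+N_kn^{-4}$ in total. List both.

The decoder now knows the family $G_Y$ of sets in $G$ that cover a member of $Y$, and $\Pi(Y)=G_Y\setminus G'$. Sample the indicator of $G_Y\cap G'$ with $a=n$, $\varepsilon=n^{-0.4}$ and $\rho=n^{-0.1}$. For every $S\in L_k$, this estimates the number of members of $\Pi(Y)$ covering $S$ to within $n^{0.6}$. That number is zero for $S\in F'\setminus Y$.

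Let $V$ consist of $Y$ and all sets that are not unlucky and have estimate at most $n^{0.6}$. Then $F'\subseteq V$, and each member of $V\setminus F'$ is covered by fewer than $8n^{0.7}$ members of $\Pi(F')$.

The decoder now shrinks $V$ without further messages. Put $p=\lceil\log n\rceil$ and $V_p=V$. For $i=p-1,\dots,0$, call $T\in L_{k+1}$ *small at stage $i$* if it covers at most $2^i$ members of $V_{i+1}$. Let $V_i$ consist of the members of $V_{i+1}$ covered by at least $D/4$ such sets. Counting edges gives $|V_i|\le2^{i+1}M$, and this also holds for $i=p$.

Suppose $S\in F'$ is lost at stage $i$. Then at least $D/4$ members of $\Pi(\{S\})$ each cover at least $2^i$ members of $V_{i+1}\setminus F'$. So the number of members of $F'$ lost at this stage is at most
$$\frac{8n^{0.7}|V_{i+1}|}{2^iD/4}\lesssim Mn^{-0.3}\le tn^{-0.2}.$$
List all the lost members. Finally, send $F'\cap V_0$ by giving its size and then the subset, at cost $O(n)+t\log(2eM/t)$. Adding these costs proves (11).

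**The total cost.** Write $y_k=t\log(2M/t)$, with $y_k=0$ if $t=0$. Summing over the levels and using (3),
$$c(F)\le\Phi-W/2+O\Big(X+\sum_ky_k+C/n\Big).$$
Since $y_k\lesssim M\lesssim N_k/n$, the first bound of the proposition follows from (1).

If $t\ge Mj_k^{-4}$, then $y_k\lesssim j_k^{0.05}x_k$. Otherwise $y_k\lesssim\sqrt{tM}\lesssim j_k^{-2}C/n$. The second bound now follows from (4) and Lemma 5 with a sufficiently small $\varepsilon$. ∎

## 7. Proofs of Theorems 2 and 3

For a union-closed family $U$, let $F$ consist of its *irreducible* members, those that are not the union of two smaller members. Then $F$ is union-free, and $U$ is the family of unions of nonempty subfamilies of $F$.

*Proof of Theorem 2.* The map $U\mapsto F$ is injective, so $\mathrm{uc}(n)\le\mathrm{uf}(n)$. Proposition 7 gives the upper bound on $\mathrm{uf}(n)$. Distinct subfamilies of the family $F_0$ from Section 5 generate distinct union-closed families, which gives the lower bound. ∎

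*Proof of Theorem 3.* Use $g=1_{U\setminus F}$, so that $u=1_U$. If a nonempty $T$ is not in $U\setminus F$, then some $y\in T$ lies in no member of $U$ properly contained in $T$. Putting weight 1 on $y$ verifies (P2). Conditions (P1), (P3) and (P4) are immediate. So Proposition 7 applies.

Its second bound, together with $\mathrm{uc}(n)\ge2^C$, shows that almost all $U$ have $\mathcal L\lesssim C$. For $k\le n/2-1$ we have $|F\cap L_k|\le m_{k+1}+x_k$, and (1) gives $\sum j_kx_k\lesssim C$. With $H=\{T:|T|>n/2\}$, it follows that almost all $U$ satisfy
$$\sum_{T\in U\triangle H}j_{|T|}\lesssim C.$$
For these families $|U|=2^{n-1}+O(C)$ and $\sum_{T\in U}(|T|-n/2)=nC/4+O(C)$. Stirling's formula gives the stated average.

Next, let $\alpha_k$ be the average of $v$ on $L_k$. For central $k$, (1) gives
$$|F\cap L_k|/N_k\le\alpha_{k+1}-\alpha_k+O(1/n).$$
The right sides sum to $O(1)$, and $j_kN_k\lesssim2^n$. Hence $\sum_{T\in F}j_{|T|}\lesssim2^n$.

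On a central level $k$, the coefficient in (2) is $\frac2n(2k-n)+O(1/n+j_k^2/n^2)$. Therefore
$$\Phi=\frac2n\sum_{T\in U}(2|T|-n)+O(2^n/n).$$
By the first bound of Proposition 7, at most $2^{O(2^n/n)}$ families have average set size below $n/2$.

For the matching lower bound, let $k\ge n/2$ be least with $2k\binom{n-1}k<2^{n-1}$. For large $n$ we have $\lceil n/2\rceil<k\le2n/3$, so minimality gives $\binom{n-1}k\gtrsim2^n/n$.

Let $V\subseteq2^{[n-1]}$ consist of all sets of size greater than $k$ together with an arbitrary family of $k$-sets. Then $U=2^{[n-1]}\cup\{T+n:T\in V\}$ is union-closed, and
$$\sum_{T\in U}(2|T|-n)\le-2^{n-1}+2\sum_{i\ge k}(2i-n+1)\binom{n-1}i=-2^{n-1}+2k\binom{n-1}k<0.$$
This gives $2^{\Omega(2^n/n)}$ families with average set size below $n/2$. ∎
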